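\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\E{{\mathsf E}}
\def\G{\Gamma}
\def\cF{{\mathcal F}}
\def\ov{\overline}
\def\ord{\mathop{\rm ord}\nolimits}

\title{On the truncated logarithm and Heilbronn's subgroup\\ for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
We show that for almost all primes $p$ the truncated logarithm takes each value modulo $p$ at most $p^{3/5+o(1)}$ times. This breaks the exponent $2/3$ of Mit'kin and Heath-Brown, which underlies the known estimates for Heilbronn's exponential sum. We deduce new bounds, for almost all $p$, for the additive energy of Heilbronn's subgroup and for moments of Heilbronn's sum.}

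\section{Introduction}

For an odd prime $p$ consider Heilbronn's sum and Heilbronn's subgroup,
$$
 S(a)=\sum_{n=1}^{p} e^{2\pi i a n^p/p^2},\qquad \G=\{m^p:1\le m\le p-1\}\subseteq \Z/p^2\Z .
$$
For $p\nmid a$ the sum has been bounded in turn by $p^{11/12}$ \cite{H}, $p^{7/8}$ \cite{HK}, $p^{59/68+o(1)}$ \cite{Sh1} and $p^{5/6+o(1)}$ \cite[Theorem 16]{Sh3}. All of these arguments draw their information about $\G$ from the truncated logarithm
$$
 f(y)=y+\frac{y^2}{2}+\dots+\frac{y^{p-1}}{p-1}\in\F_p[y].
$$
Put
$$
 \cF_p(u,v)=|\{y\in\F_p: f(y)=u+vy\}|,\qquad \cF_p(u)=\cF_p(u,0).
$$
Up to two trivial solutions, these numbers count the solutions of the congruences $am^p+bn^p\equiv c \pmod{p^2}$, see Lemma \ref{l:cosets}. Stepanov's method gives the following.

\begin{theorem}[\cite{M}, \cite{H}, \cite{HK}]\label{t:old}
For every $U\subseteq\F_p$ one has $\sum_{u\in U}\cF_p(u)\ll p^{2/3}|U|^{2/3}$. In particular $\cF_p(u)\ll p^{2/3}$.
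\end{theorem}

The bound $p^{2/3}$ dates from 1992. It is expected to be far from the truth; see \cite{BMT} for conjectures and \cite{GW} for related polynomials. Nevertheless we know of no smaller exponent, even along an infinite sequence of primes. Our main result lowers the exponent for almost all primes, and uniformly in $u$ and $v$.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $P\ge2$ be an integer and let $R\ge C\sqrt P$. Then the number of triples $(p,u,v)$ such that $p\in(P,2P]$ is prime, $u,v\in\F_p$ and $\cF_p(u,v)\ge R$ is
$$
 O\big(P^4R^{-5}\big).
$$
In particular, for all but $O(P/\log^2P)$ primes $p\le P$,
\begin{equation}\label{f:35}
 \max_{u,v}\cF_p(u,v)\le p^{3/5}\log^{2/5}p .
\end{equation}
\end{theorem}

For fixed $\theta\in(3/5,2/3)$ the theorem gives the bound $p^\theta$ for all but $O(P^{4-5\theta})$ primes $p\le P$.

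The principal estimate of \cite{Sh1} is the bound $\E(\G)\ll p^{42/17+o(1)}$ for the additive energy of $\G$. It was improved later (see \cite{SSV}), and the smallest exponent that we have seen stated is $22/9=2.444\dots$. Theorem \ref{t:main} leads to $17/7=2.428\dots$.

\begin{theorem}\label{t:energy}
For all but $O(P/\log^2P)$ primes $p\le P$ one has $\E(\G)\ll p^{17/7}(\log p)^{O(1)}$.
\end{theorem}

Corollary \ref{c:appl} contains further consequences for almost all $p$. They concern congruences with $p$-th powers, the higher energies of $\G$, the third moment of $S(a)$ and incomplete Heilbronn sums.

These results have two limitations. They say nothing about a prime given in advance, and they do not improve the bound $p^{5/6+o(1)}$ for $\max_{p\nmid a}|S(a)|$.

\bigskip

We now outline the proof. As in \cite{M} and \cite{H}, we use an auxiliary polynomial $F(x,y,z)$ of degree about $B$ in $x,z$ and about $B^2$ in $y$. It is chosen so that $F(y^p,y,f(y)-u)$ vanishes to order about $B^2$ at every solution of $f(y)=u$ in $\F_p$. This gives $\cF_p(u)\ll p/B$, unless that polynomial in $y$ is identically zero. The classical non-vanishing lemma needs $B^3\ll p$, and this is the origin of the exponent $2/3$.

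The linear conditions imposed on $F$ do not involve $p$, $u$ or $v$. We therefore solve them once, over $\Z$, with coefficients of logarithmic size $O(B^2\log B)$. Suppose that the non-vanishing fails for some $p$. Then $F$ and its derivatives along a certain vector field acquire a curve of common zeros modulo $p$, of degree about $p$. A zero estimate shows that this curve does not come from characteristic zero. An arithmetic B\'ezout inequality then shows that there are only $O(B^5/P)$ such curves for all $p\in(P,2P]$ together. So for almost all $p$ we may take $B$ nearly as large as $p^{2/5}$.

Several ingredients are borrowed. The zero estimate follows the pattern of Brownawell and Masser \cite{BM}. Lemma \ref{l:bezout} is a special form of the arithmetic B\'ezout inequality (compare \cite{BGS}), and we prove it directly. Playing the height of one object against its degeneration at many primes was recently used for non-Wieferich primes in \cite{B} and \cite{O}. Stepanov polynomials which vanish identically are exploited, in a different way, in \cite{CCS} and \cite{C}. Theorem \ref{t:energy} uses in addition Shkredov's eigenvalue method \cite{Sh1}, \cite{Sh2} and Lewko's incidence theorem \cite{L}. Theorem \ref{t:main} needs neither of these.

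\section{Definitions}

For $x\in\Z/p^2\Z$ let $r(x)$ be the number of pairs $\gamma,\gamma'\in\G$ with $\gamma-\gamma'=x$. Put
$$
 \E_l(\G)=\sum_x r(x)^l,\qquad \E(\G)=\E_2(\G).
$$
The Fermat quotient $q(x)=(x^{p-1}-1)/p \bmod p$ is a homomorphism from $(\Z/p^2\Z)^*$ onto $\F_p$. Its kernel is $\G$, and $q(1-pu)=u$. Note that $-1\in\G$.

For a polynomial $G$ with complex coefficients, $\|G\|$ is the sum of the absolute values of the coefficients. By $h$ we denote the absolute logarithmic Weil height. For each $p$ we fix an embedding $\ov\Q\to\C_p$. A point with algebraic $p$-integral coordinates then has a \emph{reduction}, with coordinates in $\ov\F_p$.

On polynomials in $x,y,z$ we use the derivation
$$
 D=y(1-y)\frac{\partial}{\partial y}+(y-x)\frac{\partial}{\partial z}.
$$
It raises $\deg_y$ by at most one. It does not raise the total degree in $x$ and $z$, which we denote by $\deg_{x,z}$. Also
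\begin{equation}\label{f:Dnorm}
 \|DG\|\le 2(\deg_yG+\deg_zG)\|G\|.
\end{equation}
For $u,v\in\F_p$ put
$$
 G_{u,v}(y)=G\big(y^p,\,y,\,f(y)-u-vy^p\big)\in\F_p[y].
$$
Since $y(1-y)f'(y)=y-y^p$, we have
\begin{equation}\label{f:chain}
 (DG)_{u,v}=y(1-y)\,\frac{d}{dy}G_{u,v}.
\end{equation}

Implied constants are absolute unless indicated otherwise. We write $X\lesssim Y$ for $X\ll Y(\log p)^{O(1)}$.

\section{Preliminaries}

The link between $f$ and $\G$ is well known, see \cite{H}.

\begin{lemma}\label{l:cosets}
Let $x_1$ be a unit modulo $p^2$ with $q(x_1)=u_1$, and let $u_2,u_3\in\F_p$. The number of representations $x_1=x_2+x_3$ by units with $q(x_2)=u_2$ and $q(x_3)=u_3$ equals the number of $y\in\F_p\setminus\{0,1\}$ such that
\begin{equation}\label{f:cosets}
 f(y)=u_1-yu_2-(1-y)u_3 .
\end{equation}
\end{lemma}

\begin{proof}
After multiplication by an element of $\G$ we may assume that $x_1=1-pu_1$. Then $x_2=y^p(1-pu_2)$ and $x_3=(1-y)^p(1-pu_3)$ for a unique $y\in\F_p\setminus\{0,1\}$. By the binomial theorem $y^p+(1-y)^p\equiv1-pf(y)\pmod{p^2}$, and (\ref{f:cosets}) follows.
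\end{proof}

Thus $r(x)=\cF_p^*(q(x))$ for units $x$, where $\cF^*_p(u)$ counts the solutions $y\ne0,1$ of $f(y)=u$. Further, $r(0)=p-1$, and $r$ vanishes on the other multiples of $p$. As noted in \cite{Sh1}, Theorem \ref{t:old} implies
\begin{equation}\label{f:E3}
 \E_3(\G)\ll p^3\log p .
\end{equation}

\bigskip

The next lemma counts the solutions of a system of equations which appear only after reduction.

\begin{lemma}\label{l:bezout}
Let $B,L\ge1$, and let $G_0,\dots,G_K\in\Z[x,y]$ satisfy $\deg_xG_j\le B$, $\deg_yG_j\le L$ and $\|G_j\|\le e^H$, where $H\ge B+L+\log(K+1)$. Let $\nu_p$ be the number of isolated common zeros of the $G_j$ in $\ov\F_p^{\,2}$ which are not reductions of common zeros in $\ov\Q^{\,2}$. Then for any finite set $\mathcal P$ of primes exceeding $8(B+L)$,
$$
 \sum_{p\in\mathcal P}\nu_p\log p\ll HBL .
$$
\end{lemma}

\begin{proof}
We may assume that the sum is positive. Call a pair $(p,\xi)$ \emph{marked} if $p\in\mathcal P$ and $\xi$ is counted by $\nu_p$, and give it the weight $\log p$.

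Let $G$ be the greatest common divisor of the $G_j$ in $\Z[x,y]$. It does not vanish at an isolated common zero modulo $p$, so marked pairs stay marked when every $G_j$ is divided by $G$. By Mahler's inequality $\|G_j/G\|\le2^{B+L}\|G_j\|$. Hence we may assume that $G=1$.

\smallskip
\emph{Passing to two polynomials.} Let $A_1,A_2$ be linear combinations of the $G_j$ whose coefficients are independent and uniformly distributed in $\{1,\dots,M\}$, where $M=8(B+L)$. Fix a marked pair $(p,\xi)$. The probability that $A_1\equiv0\pmod p$ is at most $1/M$. Otherwise $A_1$ has at most $B+L$ irreducible factors over $\ov\F_p$ which vanish at $\xi$. None of them divides all the $G_j$, because $\xi$ is isolated. So each of them divides $A_2$ with probability at most $1/M$.

It follows that, with probability at least $3/4$, the point $\xi$ is an isolated zero of $(A_1,A_2)$ modulo $p$. In the same way, with probability at least $3/4$, the polynomial $A_1$ is nonzero and coprime to $A_2$ over $\Q$. We may therefore fix coprime $A_1,A_2$ such that the marked pairs for which $\xi$ is an isolated zero of $(A_1,A_2)$ carry at least half of the total weight. Call these pairs \emph{retained}. Note that $\log\|A_i\|\ll H$.

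\smallskip
\emph{Heights.} Let $Z$ be the finite set of common zeros of $A_1,A_2$ in $\ov\Q^{\,2}$ at which some $G_j$ is nonzero. It is stable under the Galois group.

The resultant $\rho(y)={\rm Res}_x(A_1,A_2)\in\Z[y]$ is nonzero, has degree at most $2BL$ and satisfies $\log\|\rho\|\ll BH$. If $m$ points of $Z$ have second coordinate $y_0$, then the Sylvester matrix at $y_0$ has corank at least $m$, and so $(y-y_0)^m$ divides $\rho$. The heights of the roots of $\rho$, counted with multiplicity, sum to at most $\log\|\rho\|$. The same argument applies to ${\rm Res}_y(A_1,A_2)$. Hence
$$
 |Z|\le2BL,\qquad \sum_{\eta\in Z}h(y(\eta))\ll BH,\qquad \sum_{\eta\in Z}h(x(\eta))\ll LH .
$$

A product of $|Z|$ nonzero linear forms cannot vanish on all of $\{0,\dots,|Z|\}^{K+1}$. So there is an integer combination $A_3$ of the $G_j$ which has no zero in $Z$ and satisfies $\log\|A_3\|\ll H$. We have
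$$
 h(A_3(\eta))\le\log\|A_3\|+B\,h(x(\eta))+L\,h(y(\eta)).
$$
Using also $h(\alpha)=h(1/\alpha)$ and the Galois stability of $Z$, we get
\begin{equation}\label{f:heights}
 \sum_p\sum_{\eta\in Z}\log^+|A_3(\eta)|_p^{-1}\le\sum_{\eta\in Z}h(A_3(\eta))\ll HBL .
\end{equation}

\emph{The contribution of a retained pair.} Let $(p,\xi)$ be retained. Let $W\subset\C_p$ be the ring of integers in the completion of the maximal unramified extension of $\Q_p$. Move $\xi$ to the origin by a translation over $W$. Then $A_1,A_2,p$ form a system of parameters of the regular local ring $W[[x,y]]$, and hence a regular sequence. So $W[[x,y]]/(A_1,A_2)$ is a nonzero free $W$-module of finite rank.

Consequently $A_1,A_2$ have a common zero over $\C_p$ which reduces to $\xi$. This zero is algebraic because $A_1,A_2$ are coprime. It lies in $Z$ because $(p,\xi)$ is marked.

Thus the set $Z_\xi$ of points of $Z$ reducing to $\xi$ is nonempty. It is stable under the inertia group, and $|A_3(\eta)|_p<1$ for every $\eta\in Z_\xi$. The product $\prod_{\eta\in Z_\xi}A_3(\eta)$ therefore lies in $pW$. So each retained pair contributes at least $\log p$ to the left side of (\ref{f:heights}), and the lemma follows.
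\end{proof}

We also need a zero estimate for the derivation $D$.

\begin{lemma}\label{l:zero}
Let $B\ge2$ be an integer. Let $k=\ov\Q$, or $k=\ov\F_p$ with $p>10B^2$. Suppose that $F\in k[x,y,z]$ is nonzero, $\deg_yF\le B^2$ and $\deg_{x,z}F<B$. Let $\Sigma$ be the set of points $\xi=(x_0,y_0,z_0)\in k^3$ such that
$$
 y_0\ne0,1,\qquad F(x_0,y,z)\not\equiv0,\qquad D^jF(\xi)=0\quad(0\le j\le10B^2).
$$
Then there is a set $Y\subset k$ with $|Y|\le B$ and the following property. Let $Z$ be an irreducible curve, all but finitely many of whose points lie in $\Sigma$. If $k=\ov\Q$, or if $z$ is constant on $Z$, then $y$ is constant on $Z$ and its value belongs to $Y$.
\end{lemma}

\begin{proof}
\emph{Invariant factors.} Let $G$ be an irreducible factor of $F$ with $DG=\lambda G$ for a polynomial $\lambda$. We show that $G$ is proportional to $y$, $1-y$ or some $x-c$.

Comparing $\deg_{x,z}$, we see that $\lambda\in k[y]$. Write $G=\sum_{i\le m}g_i(x,y)z^i$ with $g_m\neq0$. If $m\ge1$, then the coefficients of $z^m$ and $z^{m-1}$ in $DG=\lambda G$ give
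$$
 \frac{\partial}{\partial y}\Big(\frac{g_{m-1}}{g_m}\Big)=\frac{m(x-y)}{y(1-y)} .
$$
The right side has residue $mx\neq0$ at $y=0$, whereas a derivative has no residues. So $m=0$.

Now every coefficient of $G$ with respect to $x$ satisfies the equation $y(1-y)g'=\lambda g$. The ratio of two nonzero coefficients has derivative zero. It is constant, because in positive characteristic the degrees are less than $p$. Hence $G$ is a polynomial in $x$ times a polynomial in $y$, and the claim follows from irreducibility.

\smallskip
\emph{Elimination.} Write $F=IF_1$, where $I$ collects all the factors just described, with their multiplicities. Then $I$ has no zeros in $\Sigma$. We may assume that $F_1$ is not constant, since otherwise $\Sigma$ is empty.

Put $K=10B^2$. For $\xi\in k^3$ the map
$$
 G\longmapsto\sum_{j\le K}D^jG(\xi)\frac{s^j}{j!}
$$
is a ring homomorphism into $k[s]/(s^{K+1})$. Let $\ord_\xi G$ be the order in $s$ of the image, and $\infty$ if the image is zero. For $\xi\in\Sigma$ the image of $I$ is a unit, so $D^jF_1(\xi)=0$ for all $j\le K$.

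Let $G$ be an irreducible factor of $F_1$ of multiplicity $e$. Then $e\le2B^2$, and
$$
 D^eF_1\equiv e!\,(DG)^e\,F_1/G^e\not\equiv0\pmod G .
$$
So a generic $k$-linear combination $F_2$ of the polynomials $D^jF_1$, $j\le2B^2$, is coprime to $F_1$. It satisfies $\deg_yF_2\le3B^2$ and $\deg_{x,z}F_2<B$. Every element of the ideal $(F_1,F_2)$ has order greater than $8B^2$ at every point of $\Sigma$.

Taking resultants, we find in this ideal nonzero polynomials $R_1(y,z)$ and $R_2(x,y)$ with
$$
 \deg_yR_1\le4B^3,\qquad \deg_yR_2\le4B^3,\qquad \deg_zR_1\le2B^2 .
$$
(If $F_1$ or $F_2$ does not involve the variable to be eliminated, take that polynomial itself.) Let $Y$ be the set of $y_0$ such that $(y-y_0)^{8B^2}$ divides $R_1$ or $R_2$. Then $|Y|\le B$.

\smallskip
\emph{If $y=y_0$ on $Z$, then $y_0\in Y$.} One of $z,x$ is non-constant on $Z$. Suppose that it is $z$; in the other case use $R_2$ in place of $R_1$. Write $R_1=(y-y_0)^eR'$ with $R'(y_0,z)\not\equiv0$. At a general point $\xi$ of $Z$ we have $R'(\xi)\ne0$ and $\ord_\xi(y-y_0)=1$. Hence $e>8B^2$.

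\smallskip
\emph{If $z=z_0$ on $Z$, then $y$ is constant on $Z$.} Suppose not, and write $R_1=(z-z_0)^eR'$ with $R'(y,z_0)\not\equiv0$. At a general point $\xi$ of $Z$ we have $R'(\xi)\ne0$. Also $\ord_\xi(z-z_0)\le2$, because $D^2z=y(1-y)$. So $\ord_\xi R_1\le2e\le4B^2$, a contradiction.

\smallskip
\emph{If $k=\ov\Q$, then $y$ takes finitely many values on $\Sigma$.} All the $D^jF$ lie in a vector space over $\ov\Q(y)$ of dimension at most $B^2$. So for some $n\le B^2$ there is a relation
$$
 D^nF=\sum_{j<n}c_j(y)D^jF,\qquad c_j\in\ov\Q(y).
$$
Suppose that $\xi=(x_0,y_0,z_0)\in\Sigma$ and that $y_0$ is not a pole of any $c_j$. The complex integral curve of $D$ through $\xi$ is
$$
 x=x_0,\qquad z=-x_0\log y-(1-x_0)\log(1-y)+{\rm const}.
$$
The restriction of $F$ to this curve solves a linear differential equation of order $n$ which is regular at $y_0$, and its initial data vanish. So the restriction is identically zero. But $z$ is a transcendental function of $y$, as $x_0$ and $1-x_0$ are not both zero. Therefore $F(x_0,y,z)\equiv0$, contrary to the definition of $\Sigma$.

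The last three statements together prove the lemma.
\end{proof}

The two remaining lemmas are needed only for Theorem \ref{t:energy}. The first is the Szemer\'edi--Trotter theorem for prime fields.

\begin{lemma}[Lewko \cite{L}]\label{l:ST}
The number of incidences between $m$ points and $n$ lines in $\F_p^2$ is $O\big((mn)^{2/3}+m+n+mn/p\big)$.
\end{lemma}

The second is the eigenvalue inequality of \cite{Sh1} and \cite{Sh2}. We recall its short proof.

\begin{lemma}\label{l:eigen}
Let $Q\subseteq\Z/p^2\Z$ satisfy $Q\G=Q$, and put $\sigma=\sum_{x\in Q}r(x)$. Then
$$
 \Big(\frac{\sigma}{|\G|}\Big)^4\Big(\frac{\E(\G)}{|\G|}\Big)^2\le\E_3(\G)\sum_{x,x'\in Q}r(x-x')^2 .
$$
\end{lemma}

\begin{proof}
Consider the symmetric matrices $M_1=(1_Q(a-b))$ and $M_2=(r(a-b))$, indexed by $a,b\in\G$. The constant vector is an eigenvector of both, with eigenvalues $\sigma/|\G|$ and $\E(\G)/|\G|$. The matrix $M_2$ is positive semidefinite. Hence
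$$
 \frac{\sigma^2\E(\G)}{|\G|^3}\le{\rm tr}(M_1M_2M_1)=\sum_{x,x'\in Q}r(x-x')\,c(x,x'),
$$
where $c(x,x')=|\G\cap(\G+x)\cap(\G+x')|$. Since $\sum_{x,x'}c(x,x')^2=\E_3(\G)$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{The proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $C=2000$. We may assume that $R\le2P$, since $\cF_p(u,v)\le p$. Put $B=\lceil100P/R\rceil$. Then
\begin{equation}\label{f:B}
 50\le B\le102P/R\le\sqrt P/10 .
\end{equation}
For a prime $p\in(P,2P]$, call a pair $(u,v)$ \emph{rich} if $\cF_p(u,v)\ge R$. Let $n_p$ be the number of rich pairs. It suffices to prove that
\begin{equation}\label{f:goal}
 \sum_{P<p\le2P}n_p\ll B^5/P .
\end{equation}

Two distinct lines share at most one point of the graph of $f$. So any $m$ rich pairs satisfy $mR-m^2/2\le p\le2P$. This fails for $m=\lfloor\sqrt P\rfloor$, and therefore $n_p\le\sqrt P$.

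\smallskip
\emph{Step 1: one auxiliary polynomial for all primes.} Put $T=\lfloor B^2/12\rfloor\ge B^2/13$. We look for $F\in\Z[x,y,z]$ with $\deg_yF\le B^2$ and $\deg_{x,z}F<B$ such that
\begin{equation}\label{f:aux}
 (D^jF)(y,y,0)=0\quad\mbox{in }\Z[y],\qquad 0\le j<T .
\end{equation}
There are $(B^2+1)B(B+1)/2>B^4/2$ unknown coefficients. Each polynomial in (\ref{f:aux}) has degree less than $B^2+T+B\le3B^2$, so there are at most $3B^2T\le B^4/4$ linear equations. By (\ref{f:Dnorm}) their coefficients are $e^{O(B^2\log B)}$.

Siegel's lemma gives a nonzero solution with $\log\|F\|\ll B^2\log B$. We divide $F$ by its content, so that it is nonzero modulo every prime. Put $K=10B^2$. By (\ref{f:Dnorm}) again,
\begin{equation}\label{f:size}
 \deg_yD^jF\le11B^2,\qquad\log\|D^jF\|\ll B^2\log B\qquad(0\le j\le K).
\end{equation}

\emph{Step 2: a rich pair forces an identity.} Let $(u,v)$ be rich for $p$, and let $a\in\F_p\setminus\{0,1\}$ satisfy $f(a)=u+va$. Then
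$$
 \big(a^p,\,a,\,f(a)-u-va^p\big)=(a,a,0).
$$
By (\ref{f:chain}) and (\ref{f:aux}), the polynomials $\big(y(1-y)\frac d{dy}\big)^jF_{u,v}$ vanish at $a$ for all $j<T$. Since $T<p$ and $a\ne0,1$, the polynomial $F_{u,v}$ vanishes at $a$ to order at least $T$.

Counted with multiplicity, $F_{u,v}$ thus has at least
$$
 (R-2)T\ge RB^2/26>3PB
$$
zeros. But its degree is at most $B^2+2PB\le3PB$. So $F_{u,v}=0$, and by (\ref{f:chain})
\begin{equation}\label{f:identity}
 (D^jF)_{u,v}=0\qquad\mbox{for all }j\ge0 .
\end{equation}

\emph{Step 3: a plane section.} Apply Lemma \ref{l:zero} to $F$ over $\ov\Q$, and denote the resulting sets by $\Sigma_0$ and $Y_0$. By (\ref{f:B}) the lemma also applies to the reduction of $F$ modulo each $p\in(P,2P]$. This gives sets $\Sigma_p$ and $Y_p$.

The set $\Sigma_0$ is Zariski open in an algebraic subset of $\ov\Q^{\,3}$ defined by polynomials of degree at most $12B^2$. By B\'ezout's inequality it has at most $(12B^2)^3$ isolated points. Choose an integer $z_0\in[0,(12B^2)^3]$ which is not the third coordinate of any of them.

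A point of $\Sigma_0$ with $z=z_0$ then lies on an irreducible curve, all but finitely many of whose points are in $\Sigma_0$. So Lemma \ref{l:zero} gives
\begin{equation}\label{f:Y0}
 (x_1,y_1,z_0)\in\Sigma_0\quad\Longrightarrow\quad y_1\in Y_0 .
\end{equation}
Put
$$
 G_j(x,y)=(D^jF)(x,y,z_0)\in\Z[x,y],\qquad0\le j\le K .
$$
By (\ref{f:size}), these polynomials satisfy the hypotheses of Lemma \ref{l:bezout} with $L=11B^2$ and $H\ll B^2\log B$. By (\ref{f:B}) we have $8(B+L)\le P$. Let $\nu_p$ be as in that lemma.

\smallskip
\emph{Step 4: each rich pair gives many new zeros.} We claim that
\begin{equation}\label{f:claim}
 \nu_p\ge n_pP/4\qquad(P<p\le2P).
\end{equation}
Suppose that $n_p\ge1$. For a rich pair $(u,v)$ consider the polynomial
$$
 f(y)-u-vy^p-z_0\in\F_p[y].
$$
Its degree is at least $p-1$, and its derivative $(1-y^{p-1})/(1-y)$ is squarefree. So it has at least $(p-1)/2\ge P/2$ distinct roots in $\ov\F_p$. The polynomials belonging to two different pairs have at most one common root. Altogether we obtain at least $n_p(P/2-\sqrt P)$ distinct roots $b\in\ov\F_p$. By (\ref{f:identity}), each point $(b^p,b)$ is a common zero of the $G_j$ modulo $p$.

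Discard a root $b$ in any of the following cases:
\begin{itemize}
\item $b\in\{0,1\}\cup Y_p$;
\item $F(b^p,y,z)$ vanishes identically modulo $p$;
\item $b$ is the reduction of an element of $Y_0$.
\end{itemize}
This removes at most $3B+2$ roots. By (\ref{f:B}), at least $n_pP/4$ roots remain. Let $b$ be one of them. Then $(b^p,b,z_0)\in\Sigma_p$.

Suppose that $(b^p,b)$ is not an isolated common zero of the $G_j$. Then there is an irreducible curve through $(b^p,b,z_0)$ in the plane $z=z_0$, all but finitely many of whose points are in $\Sigma_p$. Lemma \ref{l:zero} gives $b\in Y_p$, which we have excluded.

Suppose next that $(b^p,b)$ is the reduction of a common zero $(x_1,y_1)\in\ov\Q^{\,2}$ of the $G_j$. Then $y_1\ne0,1$ and $F(x_1,y,z)\not\equiv0$, because the same is true after reduction. So $(x_1,y_1,z_0)\in\Sigma_0$, and $y_1\in Y_0$ by (\ref{f:Y0}). We have excluded this as well.

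Thus $(b^p,b)$ is counted by $\nu_p$, and (\ref{f:claim}) is proved.

\smallskip
\emph{Step 5: conclusion.} By (\ref{f:claim}) and Lemma \ref{l:bezout},
$$
 P\log P\sum_{P<p\le2P}n_p\ll\sum_{P<p\le2P}\nu_p\log p\ll B^2\log B\cdot B\cdot B^2 .
$$
Since $B\le P$, this proves (\ref{f:goal}).

For large $P$ we may take $R=P^{3/5}\log^{2/5}P$. Then at most $O(P/\log^2P)$ primes in $(P,2P]$ violate (\ref{f:35}). Summing over dyadic intervals gives the last assertion of the theorem.
\end{proof}

\begin{corollary}\label{c:fifth}
For all but $O(P/\log^2P)$ primes $p\le P$,
\begin{equation}\label{f:fifth}
 \sum_{u\in\F_p}\cF_p(u)^5\le p^3\log^3p .
\end{equation}
\end{corollary}

\begin{proof}
Let $P<p\le2P$. Since $\sum_u\cF_p(u)=p$, the values $\cF_p(u)<C\sqrt P$ contribute $O(P^3)$ to the sum for each prime. By Theorem \ref{t:main}, each dyadic range of larger values contributes $O(P^4)$ for all these primes together. Hence
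$$
 \sum_{P<p\le2P}\sum_u\cF_p(u)^5\ll P^4\log P .
$$
It remains to apply Markov's inequality and to sum over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
Let $p$ satisfy (\ref{f:fifth}), and put $J=\sum_u\cF^*_p(u)^2$. By Lemma \ref{l:cosets} we have $\E(\G)=|\G|^2+|\G|J$. So we must show that $J\lesssim p^{10/7}$. We may assume that $J>0$.

For $R=1,2,4,\dots$ put
$$
 U_R=\{u:R\le\cF_p^*(u)<2R\},\qquad L_R=|U_R| .
$$
Then $L_RR^2\le J$ and $L_RR^5\lesssim p^3$. It follows that
\begin{equation}\label{f:third}
 L_RR^3=(L_RR^2)^{2/3}(L_RR^5)^{1/3}\lesssim J^{2/3}p .
\end{equation}
Fix $R$ with $L_RR^2\gtrsim J$, and write $L=L_R$. Then $J^5\lesssim L^3(LR^5)^2\lesssim L^3p^6$, that is,
\begin{equation}\label{f:Llower}
 L\gtrsim J^{5/3}p^{-2}.
\end{equation}

Let $Q$ be the set of units $x$ with $q(x)\in U_R$. Then $|Q|=|\G|L$ and $\sum_{x\in Q}r(x)\ge|\G|LR$. Lemma \ref{l:eigen} and (\ref{f:E3}) give
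\begin{equation}\label{f:start}
 L^2J^4\lesssim(LR)^4J^2\lesssim p^3\sum_{x,x'\in Q}r(x-x')^2 .
\end{equation}
The terms with $x=x'$ contribute $O(p^3L)$ to the last sum. In every other nonzero term $x-x'$ is a unit, and $q(x-x')\in U_{R'}$ for some dyadic $R'$.

Fix $R'$. By Lemma \ref{l:cosets}, the number of such pairs $(x,x')$ is $|\G|$ times the number of solutions of
$$
 u_1-yu_2=f(y)+(1-y)u_3,\qquad u_1,u_2\in U_R,\quad u_3\in U_{R'},\quad y\ne0,1 .
$$
These solutions are incidences between the $L^2$ points $(u_1,u_2)$ and the lines indexed by $(y,u_3)$. The lines are distinct, and there are at most $pL_{R'}$ of them. By Lemma \ref{l:ST} the number of solutions is
$$
 \ll(pL^2L_{R'})^{2/3}+pL_{R'}+L^2L_{R'} .
$$

Multiply this by $4R'^2|\G|$ and sum over $R'$. Using (\ref{f:third}) and $L_{R'}R'^2\le J$, we obtain from (\ref{f:start})
$$
 L^2J^4\lesssim p^6L+p^{16/3}L^{4/3}J^{4/9}+p^5J+p^4L^2J .
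$$
One of the four terms on the right dominates. In view of (\ref{f:Llower}), they give respectively
$$
 J\lesssim p^{24/17},\qquad J\lesssim p^{10/7},\qquad J\lesssim p^{27/19},\qquad J\lesssim p^{4/3}.
$$
The largest of these exponents is $10/7$.
\end{proof}

\begin{corollary}\label{c:appl}
For all but $O(P/\log^2P)$ primes $p\le P$ the following statements hold.
\begin{enumerate}
\item If $p\nmid abc$, then the congruence $am^p+bn^p\equiv c\pmod{p^2}$ has at most $p^{3/5}\log^{2/5}p$ solutions with $1\le m,n\le p-1$.
\item For every fixed $l\ge5$ one has $\E_l(\G)=|\G|^l+O_l\big(p^{(3l+5)/5}(\log p)^{O(l)}\big)$.
\item The mean value of $S(a)^3$ over the units $a$ modulo $p^2$ lies between $0$ and $p^{8/5}\log^{2/5}p$.
\item For $p\nmid a$, any integer $M$ and $1\le N\le p$,
$$
 \Big|\sum_{M<n\le M+N}e^{2\pi i an^p/p^2}\Big|\lesssim p^{17/28}N^{1/4}.
$$
\end{enumerate}
\end{corollary}

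\begin{proof}
The first statement follows from Lemma \ref{l:cosets} and (\ref{f:35}). The second follows from (\ref{f:35}) and (\ref{f:fifth}), because $\E_l(\G)=|\G|^l+|\G|\sum_u\cF^*_p(u)^l$.

For the third, note that $f(0)=f(1)=0$. By Lemma \ref{l:cosets}, the congruence $n_1^p+n_2^p+n_3^p\equiv0\pmod{p^2}$ has
$$
 1+3(p-1)+(p-1)(\cF_p(0)-2)
$$
solutions with $1\le n_i\le p$. Also $S(0)=p$, and $S(a)=0$ for the other multiples $a$ of $p$. Orthogonality now shows that the mean value in question is exactly $p\,\cF_p(0)$, and (\ref{f:35}) applies.

For the fourth, the completion argument of \cite{HK} and \cite[Section 4]{Sh1} bounds the incomplete sum by $O\big(\E(\G)^{1/4}N^{1/4}\big)$. We then use Theorem \ref{t:energy}.
\end{proof}

For comparison, the exponent $2/3$ gives $p^{2/3}$, $p^{(2l+3)/3}$ and $p^{5/3}$ in the first three statements. In the fourth, \cite{Sh1} has $p^{21/34+o(1)}N^{1/4}$.

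\begin{thebibliography}{99}

\bibitem{B} H. Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

\bibitem{BGS} J.-B. Bost, H. Gillet, C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

\bibitem{BMT} D. W. Boyd, G. Martin, M. Thom, \emph{Squarefree values of trinomial discriminants}, arXiv:1402.5148.

\bibitem{BM} W. D. Brownawell, D. W. Masser, \emph{Multiplicity estimates for analytic functions II}, Duke Math. J. 47 (1980), 273--295.

\bibitem{C} A. Cochrane, \emph{Breaking the square-root barrier for Paley cliques and bilinear character sums}, arXiv:2612.36673.

\bibitem{CCS} A. Cochrane, T. Cochrane, C. Spencer, \emph{Stepanov's method and uniform sumset estimates in arbitrary finite fields}, arXiv:2611.28533.

\bibitem{GW} A. Ghosh, K. Ward, \emph{The number of roots of polynomials of large degree in a prime field}, arXiv:1210.1893.

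\bibitem{H} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic Number Theory, vol. 2, Birkh\"auser, 1996, 451--463.

\bibitem{HK} D. R. Heath-Brown, S. V. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Quart. J. Math. 51 (2000), 221--235.

\bibitem{L} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{M} D. A. Mit'kin, \emph{An estimate for the number of roots of some congruences by the Stepanov method}, Mat. Zametki 51:6 (1992), 52--58.

\bibitem{O} V. Ogarko, \emph{More than one third of primes are non-Wieferich}, arXiv:2612.36233.

\bibitem{Sh1} I. D. Shkredov, \emph{On Heilbronn's exponential sum}, arXiv:1208.6124.

\bibitem{Sh2} I. D. Shkredov, \emph{Some new inequalities in additive combinatorics}, Moscow J. Combin. Number Theory 3 (2013).

\bibitem{Sh3} I. D. Shkredov, \emph{On exponential sums over multiplicative subgroups of medium size}, arXiv:1311.5726.

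\bibitem{SSV} I. D. Shkredov, E. V. Solodkova, I. V. Vyugin, \emph{Intersections of multiplicative subgroups and Heilbronn's exponential sum}, arXiv:1302.3839.

\end{thebibliography}

\end{document}
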